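\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{motivation}{Motivation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Sharp mixing criterion for Allen--Cahn]{A sharp criterion for exponential mixing of the stochastic Allen--Cahn equation with degenerate white noise}
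\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when the 1D Allen--Cahn equation with Dirichlet conditions and additive white-in-time noise is exponentially mixing. Let $\kappa$ be the greatest common divisor of the frequencies of the sine modes present in the noise. If $\kappa=1$, we prove exponential mixing and synchronization, uniformly in the initial state, whatever the rank, support, sign and amplitude of the noise. In particular one localized Brownian motion is enough, where Liu, Xiang and Zhang needed a large number of them. If $\kappa\geq2$, exponential mixing is equivalent to the negativity of a Lyapunov exponent, and in the bistable regime a weak noise leaves at least three ergodic measures. The proof combines the comparison principle with analytic continuation along a curve of steady states.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
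\tableofcontents

\section{Introduction}

\subsection{Backgrounds and motivations}

A random force can make a dissipative PDE mix while acting on a very small part of the system. Two kinds of degeneracy have been studied. White noise on a few Fourier modes is the subject of the theory of Hairer and Mattingly \cite{HM-06,HM-08,HM-11b}. Bounded noise confined to a subdomain was treated by Shirikyan \cite{Shi-15}.

For the Allen--Cahn equation with periodic boundary conditions, three Brownian motions suffice by \cite[Section 8.4]{HM-11b}. Butkovsky and Scheutzow \cite{BS-20} used the comparison principle to lower this number to one, provided that some combination of the spatial profiles is positive everywhere. Both results need a force that is felt throughout the domain.

Localized white noise was first treated by Liu, Xiang and Zhang \cite{LXZ-26a}, whose theorem is the closest to ours. They fix $0\leq a<b\leq\pi$ and take
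\begin{equation}\label{eq local}
W(t,x)=\sum_{j\in\N^+}b_j\beta_j(t)\psi_j(x),\qquad \psi_j(x)=\sqrt{\tfrac{2}{b-a}}\,\sin\Big(j\pi\frac{x-a}{b-a}\Big)\mathbf 1_{[a,b]}(x).
\end{equation}
They prove exponential mixing when $\sum j^2b_j^2\leq B_0$ and $b_1,\dots,b_{N_*}$ are all nonzero. The integer $N_*=N_*(B_0)$ has to be large enough to absorb the remainder in an observability inequality. A requirement of the same kind appears in their later work on the Navier--Stokes equation \cite{LXZ-26b}. This leaves open how much noise is really needed.

\begin{motivation}
Find all the additive white noises, localized or not, for which the 1D Allen--Cahn equation is exponentially mixing.
\end{motivation}

We answer this question for noises with continuous profiles. The only possible obstruction turns out to be a reflection symmetry.

\subsection{Main results}

Let $\nu,\lambda>0$ be arbitrary and consider
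\begin{equation}\label{eq AC}
\begin{cases}
\partial_tu-\nu\partial_x^2u+u^3-\lambda u=\frac{dW}{dt}(t,x),\quad x\in(0,\pi),\ t>0,\\
u|_{x=0,\pi}=0,\qquad u(0,\cdot)=u_0.
\end{cases}
\end{equation}
The phase space is $H=L^2(0,\pi)$, with norm $\|\cdot\|$ and orthonormal basis $e_n(x)=\sqrt{2/\pi}\sin nx$. Let $X$ be the space of continuous functions on $[0,\pi]$ that vanish at both ends, with the supremum norm $\|\cdot\|_\infty$. The noise is $W=\sum_{j\in\N^+}\beta_j(t)\sigma_j(x)$, where the $\beta_j$ are independent standard Brownian motions. We assume throughout that, for some $B>0$,
\begin{equation}\label{eq H}
\text{the $\sigma_j\in X$ are not all zero,}\qquad \sum_{j}\langle\sigma_j,v\rangle^2\leq B\|v\|^2\quad\forall\,v\in H.
\end{equation}
A single nonzero profile is allowed, and so is \eqref{eq local} with any bounded nonzero sequence $\{b_j\}$. Set
\[
\kappa=\gcd\{n\in\N^+:\langle\sigma_j,e_n\rangle\neq0\text{ for some }j\}.
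\]
As in \cite{LXZ-26a}, observables $f\in C^1(H)$ are measured by $\|f\|_\gamma=\sup_{v\in H}e^{-\gamma\|v\|^2}(|f(v)|+\|\nabla f(v)\|)$.

\begin{maintheorem}
If $\kappa=1$, then \eqref{eq AC} has a unique invariant measure $\mu_*$. There are $C,\alpha,\gamma>0$ such that, for all $t\geq1$ and all $f$ with $\|f\|_\gamma<\infty$,
\begin{align}
\E\sup_{u_0,v_0\in H}\|u(t,u_0)-u(t,v_0)\|_\infty&\leq Ce^{-\alpha t},\label{eq sync}\\
\sup_{u_0\in H}\Big|\E f(u(t,u_0))-\int_Hf\,d\mu_*\Big|&\leq Ce^{-\alpha t}\|f\|_\gamma.\label{eq mix}
\end{align}
\end{maintheorem}

If $\kappa\geq2$, the space $V=\{v\in X:\langle v,e_n\rangle=0\text{ whenever }\kappa\nmid n\}$ is invariant. We shall see that it carries exactly one invariant measure $\mu_0$. Let $\bar u$ be a stationary solution with law $\mu_0$, and let $J_{s,t}$ be the propagator of $\partial_ty=\nu\partial_x^2y+(\lambda-3\bar u^2)y$. The top Lyapunov exponent of $\mu_0$ is
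\[
\Lambda=\lim_{t\to\infty}t^{-1}\E\log\|J_{0,t}e_1\|.
\]

\begin{theorem}\label{thm sym}
Let $\kappa\geq2$.
\begin{itemize}
\item[(1)] If $\Lambda<0$, all the conclusions of the Main Theorem hold. This is the case whenever $\lambda\leq\nu$.
\item[(2)] If $\Lambda\geq0$, then $\E\langle u(t,e_1)-u(t,0),e_1\rangle$ is not $O(e^{-\alpha t})$ for any $\alpha>0$. So exponential mixing fails, even with constants depending on $u_0$. If $\Lambda>0$, there are at least three ergodic invariant measures.
\item[(3)] If $\lambda>\nu$ and $W$ is replaced by $\varepsilon W$, then $\Lambda>0$ for all small $\varepsilon>0$.
\end{itemize}
\end{theorem}

Thus, for $\lambda>\nu$, \emph{the equation driven by $\varepsilon W$ is exponentially mixing for every $\varepsilon>0$ if and only if $\kappa=1$}. For the noise of \cite{LXZ-26a} this condition is explicit.

\begin{corollary}\label{cor local}
Let $W$ be given by \eqref{eq local}, with $\{b_j\}$ bounded and not identically zero. If $(a,b)=(0,\pi)$, then $\kappa=\gcd\{j:b_j\neq0\}$. Otherwise $\kappa=1$, unless $a+b=\pi$ and $b_j=0$ for all odd $j$, in which case $\kappa$ is even.

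In particular, \eqref{eq sync} and \eqref{eq mix} always hold if $b_1\neq0$. If $a+b\neq\pi$, they hold as soon as any one coefficient is nonzero.
\end{corollary}

So one may take $N_*=1$ in \cite{LXZ-26a}. The decay assumption on $\{b_j\}$ can be dropped, and for $t\geq1$ so can the factor $\exp(\gamma\|u_0\|^2)$ in their estimate. Two points are not settled here. Our proof gives no explicit value of $\alpha$. When $\kappa\geq2$ and $\Lambda=0$, we exclude exponential mixing but do not decide whether the invariant measure is unique.

\subsection{Obstructions and ingredients}\

\smallskip
\noindent 1.3.0. {\it Probabilistic framework.}
We use order preservation in place of the asymptotic strong Feller property. For a monotone Markov process, mixing follows if two copies can exchange their order with positive probability. This goes back to Dubins and Freedman \cite{DF-66}, and it is the swap condition of \cite{BS-20}; see also \cite{FGS-17} for the link with synchronization. It reduces the Main Theorem to a deterministic question. Can one scalar control steer every initial state close to each of two distinct, ordered states?

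\smallskip
\noindent 1.3.1. {\it Two obstructions for mixing.}

\noindent{\bf Global attraction.} When $\lambda/\nu$ is large, the region where the force vanishes supports several steady states and slowly moving interfaces. We have to bring all of them to one state without acting there.

\noindent{\bf Changes of sign.} If the profile changes sign, every control pushes the solution up at some points and down at others. By Theorem~\ref{thm sym} an ordered pair may then fail to exist, so the proof has to detect $\kappa$. The sine modes diagonalize the linearized equation at $u=0$. But this state is unstable when $\lambda>\nu$, and we do not know a priori that it can be reached.

\smallskip
\noindent 1.3.2. {\it Ingredients from control theory.}

\noindent{\bf Saturation and a large force.} Fast oscillations of the control produce every odd function of the profile as an effective force. This is the method of Agrachev and Sarychev \cite{AS-06}; see \cite{GHM-18,Nersesyan-21} for reaction--diffusion equations. A large constant force was used for irreducibility in \cite[Section 8.4]{HM-11b}. We show that in one dimension a suitable large force creates a globally attracting state, even if its support is small.

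\noindent{\bf Analytic continuation.} This is the main new step. If there is no ordered pair, an increasing analytic function vanishes on all the states that can be reached from everywhere. We carry this identity to $u=0$ along a curve of steady states, which passes through $0$ for a parity reason. The curve does not have to be followed by a controlled trajectory, in contrast with the quasi-static deformations of \cite{CT-04,LXZ-26a}. Continuing an analytic curve through its singular points is an idea from global bifurcation theory \cite{Dancer-73}. At $u=0$ the identity forces $\kappa\geq2$.

\subsection{Organization of the paper and guide to notation}
Section~\ref{Sec 2} collects comparison and moment estimates. Section~\ref{Sec 3} constructs the attracting state, and Section~\ref{Sec 4} the ordered pair. The results stated above are proved in Section~\ref{Sec 5}. The Appendix contains an averaging lemma and a fact about analytic curves.

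We write $G(u)=\lambda u-u^3$, and $S(t)$ for the Dirichlet semigroup generated by $\nu\partial_x^2$. Inequalities between functions are pointwise. ``Analytic'' means real-analytic. The constant $C$ may change from line to line.

\section{Probabilistic setup and comparison principle}\label{Sec 2}

\subsection{Well-posedness and comparison estimates}
The semigroup $S(t)$ is positive, contractive, strongly continuous and analytic on $X$. For $u_0\in X$ and $\zeta\in C([0,T];X)$ with $\zeta(0)=0$, the equation
\begin{equation}\label{eq mild}
u(t)=S(t)u_0+\int_0^tS(t-s)G(u(s))\,ds+\zeta(t)
\end{equation}
has a unique solution $u(t)=\Phi_t(u_0,\zeta)$, and
\begin{equation}\label{eq apriori}
\|u(t)\|_\infty\leq C\Big(1+\sup_{s\leq t}\|\zeta(s)\|_\infty+\min\{\|u_0\|_\infty,t^{-1/2}\}\Big).
\end{equation}
Indeed, if $m$ is the supremum in \eqref{eq apriori}, the maximum principle bounds $|u-\zeta|$ by $2m+2\sqrt\lambda+\eta(t)$, where $\eta'=-\frac3{32}\eta^3$ and $\eta(0)=\|u_0\|_\infty$. As $G$ is a polynomial, the implicit function theorem shows that $u\in C([0,T];X)$ depends analytically on $(u_0,\zeta)$. We refer to \cite{Henry-81,Lunardi-95} for these standard facts.

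For a bounded potential $c(t,x)$, let $\cU_c(s,t)$ be the propagator of $\partial_ty=\nu\partial_x^2y+cy$. It is positive, and for $v\geq0$,
\begin{equation}\label{eq compare}
\cU_c(s,t)v\leq\exp\Big(\int_s^t\sup_x\,(c-c')(r,x)\,dr\Big)\,\cU_{c'}(s,t)v.
\end{equation}
For each $t>0$ the Dirichlet heat kernel is comparable to $e_1(x)e_1(y)$. Hence
\begin{equation}\label{eq kernel}
C_t^{-1}\langle v,e_1\rangle e_1\leq S(t)v\leq C_t\langle v,e_1\rangle e_1\qquad\text{for }v\geq0.
\end{equation}

\begin{lemma}\label{lem diff}
Let $w=u-v$ be the difference of two solutions of \eqref{eq mild} with the same $\zeta$. Then $w(t)=\cU_c(0,t)w(0)$, with $c=\lambda-u^2-uv-v^2$. In particular the flow preserves order, and $|w(t)|\leq e^{\lambda t}S(t)|w(0)|$. Moreover, there are $R,C>0$ depending only on $\nu,\lambda$ such that, for $t\geq0$,
\begin{equation}\label{eq diff}
|w(t+1)|\leq Re_1,\qquad |w(t+1)|\leq C\langle|w(t)|,e_1\rangle e_1.
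\end{equation}
\end{lemma}

\begin{proof}
Subtracting the equations gives the formula for $w$. Since $c\leq\lambda-w^2/4$, the maximum principle gives $|w(t)|\leq2\sqrt\lambda+\sqrt{2/t}$. Now apply \eqref{eq compare} with $c'=\lambda$, and \eqref{eq kernel}, on $[t+\frac12,t+1]$ and on $[t,t+1]$.
\end{proof}

\begin{lemma}\label{lem pos}
Let $M>0$, and let $v\in X$ be nonnegative and nonzero. There is $\delta>0$ such that $\cU_c(s,s+1)v'\geq\delta e_1$ whenever $|c|\leq M$ and $\|v'-v\|_\infty\leq\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq compare}, $\cU_c(s,s+1)v'\geq e^{-M}S(1)v-e^MS(1)|v'-v|$. Apply \eqref{eq kernel}.
\end{proof}

\subsection{Markovian framework}
Let $Z(t)=\int_0^tS(t-s)\,dW(s)$. By \eqref{eq H}, the variances of its increments are at most $B$ times those for space-time white noise. So $Z$ is a centered Gaussian element of $C([0,T];X)$; see \cite[Chapter 5]{DPZ-14}. The solution of \eqref{eq AC} is $u(t,u_0)=\Phi_t(u_0,Z)$.

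By Lemma~\ref{lem diff}, for $t>0$ the map $u_0\mapsto u(t,u_0)$ extends to a Lipschitz map from $H$ to $X$. This defines the usual Feller semigroup $P_t$ on $H$, and all the estimates above persist. Restarting the equation at time $t-1$ and using \eqref{eq apriori} and Fernique's theorem, we find $\gamma_0>0$ such that
\begin{equation}\label{eq moment}
\sup_{t\geq1}\E\exp\Big(\gamma_0\sup_{u_0\in H}\|u(t,u_0)\|_\infty^2\Big)<\infty.
\end{equation}
The laws of $u(t,u_0)$, for $t\geq2$ and $u_0\in H$, are tight in $X$. Indeed, in \eqref{eq mild} restarted at time $t-1$, the first two terms are bounded in probability in $C^1([0,\pi])$, and the third has a fixed law. Hence invariant measures exist. The moment bound and the tightness are uniform over the noises $\varepsilon W$, $0<\varepsilon\leq1$.

\section{Saturation analysis and global attraction}\label{Sec 3}

In this section and the next, $\sigma\in X\setminus\{0\}$ is fixed. Let $\Phi^h_t(u_0)$ be the solution of
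\begin{equation}\label{eq control}
\partial_tu=\nu\partial_x^2u+G(u)+h(t)\sigma(x),\qquad u(0)=u_0\in X.
\end{equation}
All equations carry Dirichlet conditions unless stated otherwise. Let $\cR_T(u_0)$ be the closure in $X$ of $\{\Phi_T^h(u_0):h\in L^2(0,T)\}$. By continuity of the flow, $v\in\cR_T(u_0)$ implies $\cR_{T'}(v)\subset\cR_{T+T'}(u_0)$. The set of states that can be reached from everywhere is
\[
\cA=\Big\{v\in X:\lim_{T\to\infty}\operatorname{dist}(v,\cR_T(u_0))=0\text{ for every }u_0\in X\Big\}.
\]
It is closed, it satisfies $\cA=-\cA$, and $\cR_T(v)\subset\cA$ for $v\in\cA$.

For $g,q\in X$ with $q\geq0$, let $\Psi^{g,q}_t$ be the flow of
\[
\partial_tu=\nu\partial_x^2u+G(u)-qu+g.
\]
It is globally defined on $X$, analytic in the initial state and continuous in $(g,q)$. Set
\begin{align*}
\cG&=\{\chi(\sigma):\chi\in C(\R)\text{ odd}\},\\
\cQ&=\{\chi(\sigma):\chi\in C(\R)\text{ even},\ \chi\geq0,\ \chi(0)=0\}=\{g^2:g\in\cG\}.
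\end{align*}
We shall use the particular elements
\[
q_*=\big(|\sigma|-\tfrac12\|\sigma\|_\infty\big)_+\in\cQ,\qquad g_*=q_*\operatorname{sign}\sigma\in\cG.
\]

\begin{proposition}[Saturation]\label{prop sat}
If $g\in\cG$ and $q\in\cQ$, then $\Psi_T^{g,q}(u_0)\in\cR_T(u_0)$ for all $T>0$ and $u_0\in X$.
\end{proposition}

\begin{theorem}[Global attraction]\label{thm attract}
There is $K>0$ such that, for $|s|\geq K$, the problem
\begin{equation}\label{eq steady}
-\nu z''+z^3-\lambda z=sg_*,\qquad z(0)=z(\pi)=0,
\end{equation}
has exactly one solution $z_s$. The lowest Dirichlet eigenvalue of $-\nu\partial_x^2+3z_s^2-\lambda$ is positive, and $\Psi_t^{sg_*,0}(u_0)\to z_s$ in $X$ for every $u_0\in X$. In particular, $z_s\in\cA$.
\end{theorem}

\subsection{Saturation}

\begin{proof}[Proof of Proposition \ref{prop sat}]
Call a pair $(g,q)$ admissible if it satisfies the conclusion. The admissible pairs form a closed set.

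Suppose that $E\subset X$ is a linear subspace such that $(g,0)$ is admissible for all $g\in E$. A continuous $E$-valued force can be approximated by step functions, so it also steers $u_0$ into $\cR_T(u_0)$. By Lemma~\ref{lem avg}, the pair $(g_0-m_3g^3,3m_2g^2)$ is then admissible for all $g_0,g\in E$. Here $m_k=\int_0^1\xi^k$, and $\xi$ is any smooth $1$-periodic function with $\xi(0)=m_1=0$.

We make two choices of $\xi$. First, $\xi(t)=\sqrt{2/3}\sin2\pi t$ shows that $(g_0,g^2)$ is admissible. Next, given $c\in\R$, pick $\xi_0\in C_c^\infty(0,1)$ with $\int\xi_0=0$ and $\int\xi_0^3=-c$, and let $\xi(t)=\eta^{-1/3}\xi_0(t/\eta)$ on $[0,1]$. Then $m_3=-c$ and $m_2=O(\eta^{1/3})$. Letting $\eta\to0$, we see that $(g_0+cg^3,0)$ is admissible.

Let $E_k=\operatorname{span}\{\sigma,\sigma^3,\dots,\sigma^{2k+1}\}$. The space $E_0$ has the property assumed of $E$, and hence so does $E_1$. If $E_k$ has it for some $k\geq1$, then so does $E_{k+1}$, because for $g_0\in E_k$,
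\[
g_0-\frac c{3r}\sigma^3+\frac{c}{3r}(\sigma+r\sigma^{2k+1})^3\longrightarrow g_0+c\sigma^{2k+3}\qquad\text{as }r\to0.
\]
By the Weierstrass theorem, $E=\cG$ has the property. The first choice of $\xi$ now completes the proof.
\end{proof}

\subsection{A globally attracting state}

\begin{proof}[Proof of Theorem \ref{thm attract}]
By oddness we may take $s>0$. Let $F_\pm$ be the closure of $\{\pm g_*>0\}$. These are compact subsets of $(0,\pi)$, and at least one is nonempty.

\smallskip
\noindent{\it Step 1: For large $s$, every solution of \eqref{eq steady} satisfies $\pm z>\sqrt\lambda$ on $F_\pm$.}
We treat $F_+$; the other case is symmetric. Suppose that $z_n$ solves \eqref{eq steady} with $s=s_n\to\infty$, and that $z_n(x_n)\leq\sqrt\lambda$ with $F_+\ni x_n\to x_*$. Choose $\delta>0$ such that $\sigma>0$ on $I=(x_*-2\delta,x_*+2\delta)$. Then $\nu z_n''\leq z_n^3-\lambda z_n$ on $I$.

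For large $C_0$, the Keller--Osserman barrier $k(x)=C_0/(4\delta^2-(x-x_*)^2)$ satisfies $k\geq\sqrt\lambda$ and $\nu k''\leq k^3-\lambda k$ on $I$. At a positive maximum of $-z_n-k$ we would have
\[
-\nu z_n''\leq\nu k''\leq k^3-\lambda k<(-z_n)^3-\lambda(-z_n)\leq-\nu z_n''.
\]
Hence $z_n\geq-k$ on $I$.

The functions $y_n=\min\{z_n,\sqrt\lambda+1\}$ are therefore uniformly bounded on $(x_*-\delta,x_*+\delta)$. By Kato's inequality they satisfy $y_n''\leq C$ there, in the sense of distributions. Bounded, uniformly semiconcave functions are uniformly Lipschitz on compact subintervals. Since $y_n(x_n)\leq\sqrt\lambda$, there is a fixed neighborhood $I'$ of $x_*$ on which $z_n=y_n$ for large $n$. So $z_n$ is uniformly bounded on $I'$.

As $x_*\in F_+$, some $\chi\in C_c^\infty(I')$ has $\langle g_*,\chi\rangle>0$. Testing \eqref{eq steady} against $\chi$ shows that $s_n$ is bounded, a contradiction.

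\smallskip
\noindent{\it Step 2: Every such solution is linearly stable.}
Let $I$ be a connected component of $\{x\in[0,\pi]:|z(x)|<\sqrt\lambda\}$. By Step 1, $g_*=0$ on $I$, and $|z|=\sqrt\lambda$ at one endpoint of $I$ at least. The quantity
\[
E_I=\tfrac\nu2(z')^2-\tfrac14(z^2-\lambda)^2
\]
is constant on $\bar I$, and evaluation at that endpoint gives $E_I\geq0$. If $E_I=0$, uniqueness for the ODE gives $z\equiv\pm\sqrt\lambda$ on $I$, which is false. So $E_I>0$, and $z'$ does not vanish on $\bar I$. In particular $z$ varies by at least $\sqrt\lambda$ on each component, and there are finitely many components.

Put $\phi=|z'|/\sqrt{2E_I/\nu}$ on each component $I$, and $\phi=1$ elsewhere. At an endpoint where $|z|=\sqrt\lambda$ we have $\phi=1$ and $z''=0$. Thus $\phi$ is positive, of class $C^1$ and piecewise $C^2$. For $L=-\nu\partial_x^2+3z^2-\lambda$, we have $L\phi=0$ on each $I$ and $L\phi\geq2\lambda$ elsewhere. Let $\omega$ be the lowest Dirichlet eigenvalue of $L$, with eigenfunction $\varphi>0$. Integration by parts gives
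\[
\omega\langle\varphi,\phi\rangle=\langle\varphi,L\phi\rangle+\nu\varphi'(0)\phi(0)-\nu\varphi'(\pi)\phi(\pi)>0.
\]

\smallskip
\noindent{\it Step 3: Uniqueness and convergence.}
The flow $\Psi^{sg_*,0}$ is a gradient flow with precompact orbits. So the limit set of every orbit is nonempty and consists of solutions of \eqref{eq steady}; see \cite[Chapters 4 and 5]{Henry-81}. By Step 2 each solution is asymptotically stable. Hence every orbit converges, and the basins of attraction are open. They partition the connected space $X$, so there is exactly one solution. It belongs to $\cA$ by Proposition~\ref{prop sat}.
\end{proof}

\section{Analytic continuation and ordered states}\label{Sec 4}

This section proves the control result behind the Main Theorem.

\begin{theorem}[An ordered pair]\label{thm pair}
If $\gcd\{n:\langle\sigma,e_n\rangle\neq0\}=1$, then $\cA$ contains two distinct states $v_1\leq v_2$.
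\end{theorem}

We argue by contradiction, and \emph{assume throughout this section that $\cA$ contains no such pair}. Step 1 constructs an analytic function $\Theta$ that vanishes on $\cA$. Step 2 enlarges $\cA$ to a set $\cB$ on which $\Theta$ still vanishes, and which has more invariance properties. Step 3 shows that $0\in\cB$. Step 4 uses the derivative of $\Theta$ at $0$ to reach a contradiction.

\subsection{Step 1: An analytic function vanishing on $\cA$}

\begin{lemma}\label{lem Theta}
There is an analytic function $\Theta\colon X\to\R$ such that $\Theta=0$ on $\cA$ and $D\Theta(0)v=\int v\,d\mathfrak m$, where $\mathfrak m$ is a finite positive measure on $[0,\pi]$ with full support.
\end{lemma}

\begin{proof}
Let $z=z_K$, $\Psi_t=\Psi_t^{Kg_*,0}$ and $L=-\nu\partial_x^2+3z^2-\lambda$. Let $\omega>0$ be the lowest eigenvalue of $L$, with eigenfunction $\varphi>0$, $\|\varphi\|=1$. By the spectral theorem and smoothing, the operators $e^{-t(L-\omega)}$ are uniformly bounded on $X$ and converge strongly to $\langle\cdot,\varphi\rangle\varphi$. The function $w(t)=\Psi_t(u_0)-z$ satisfies
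\begin{equation}\label{eq w}
e^{\omega t}w(t)=e^{-t(L-\omega)}w(0)-\int_0^te^{-(t-s)(L-\omega)}e^{\omega s}\big(3zw(s)^2+w(s)^3\big)\,ds.
\end{equation}

Let $w(0)$ range over a small ball of the complexification of $X$. The contraction principle for the norm $\sup_te^{\omega t}\|w(t)\|_\infty$ gives a solution of \eqref{eq w} that is holomorphic in $w(0)$ and satisfies $\|w(t)\|_\infty\leq Ce^{-\omega t}$. Hence the limit
\[
\Theta(u_0)=\lim_{t\to\infty}e^{\omega t}\langle\Psi_t(u_0)-z,\varphi\rangle
\]
exists uniformly on this ball and is holomorphic there. By Cauchy's estimates, the derivatives converge as well. Dominated convergence in \eqref{eq w} gives
\begin{equation}\label{eq asym}
e^{\omega t}(\Psi_t(u_0)-z)\to\Theta(u_0)\varphi\qquad\text{in }X.
\end{equation}
Every orbit enters the ball, and $\Theta=e^{\omega T}\Theta\circ\Psi_T$. So $\Theta$ is analytic on all of $X$, and both \eqref{eq asym} and the convergence of the derivatives hold at every point.

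Suppose that $u_0\in\cA$ and $\Theta(u_0)>0$. The function $w$ solves a linear equation with a bounded potential. By \eqref{eq asym} and Lemma~\ref{lem pos}, $\Psi_{t+1}(u_0)\geq z+\delta e^{-\omega t}e_1$ for large $t$. Both $\Psi_{t+1}(u_0)$ and $z$ lie in $\cA$, against our assumption. The case $\Theta(u_0)<0$ is excluded in the same way.

Finally, $D\Psi_t(0)=\cU_c(0,t)$ with $c=\lambda-3\Psi_t(0)^2$, and $\int_0^\infty\|\Psi_t(0)^2-z^2\|_\infty dt<\infty$. By \eqref{eq compare}, $D\Psi_t(0)v$ lies between $C^{-1}e^{-tL}v$ and $Ce^{-tL}v$ for $v\geq0$. Therefore $C^{-1}\langle v,\varphi\rangle\leq D\Theta(0)v\leq C\langle v,\varphi\rangle$, and the Riesz representation theorem provides $\mathfrak m$.
\end{proof}

\subsection{Step 2: The analytic closure of $\cA$}
Define
\[
\cB=\{v\in X:F(v)=0\text{ for every analytic }F\colon X\to\R\text{ that vanishes on }\cA\}.
\]
This set is closed, and $\Theta=0$ on it. An analytic map of $X$ that sends $\cA$ into $\cA$ also sends $\cB$ into $\cB$, as one sees by composing it with $F$. Hence $\cB$ is invariant under $\Phi_t^h$, and under $\Psi_t^{g,q}$ for $g\in\cG$, $q\in\cQ$.

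We shall use the following elementary limit twice. Let $q\in\cQ$, and let $0\leq c_\delta\to c$ as $\delta\to0$. For a fixed initial state in $X$, the solution of
\begin{equation}\label{eq short}
\partial_ty_\delta=\delta(\nu\partial_x^2y_\delta+\lambda y_\delta)-c_\delta y_\delta^3-qy_\delta
\end{equation}
converges in $C([0,T];X)$ to the solution of the ODE $\partial_ty=-cy^3-qy$. Indeed, $|y_\delta(t)|\leq e^{\lambda\delta t}S(\delta t)|y(0)|$, and $S(\delta t)\to I$ uniformly on compact subsets of $X$. The claim follows from the mild formulation and Gronwall's lemma.

\begin{lemma}\label{lem mult}
If $v\in\cB$, $q\in\cQ$ and $r\in\R$, then $e^{rq}v\in\cB$.
\end{lemma}

\begin{proof}
The function $\Psi_{\delta t}^{0,q/\delta}(v)\in\cB$ solves \eqref{eq short} with $c_\delta=\delta$. Letting $\delta\to0$ gives $e^{-tq}v\in\cB$ for $t\geq0$. If $F$ is analytic and vanishes on $\cA$, then $r\mapsto F(e^{rq}v)$ is analytic on $\R$ and vanishes for $r\leq0$. So it vanishes identically.
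\end{proof}

\subsection{Step 3: Continuation to the zero state}

\begin{proposition}\label{prop zero}
The set $\cB$ contains $0$.
\end{proposition}

\begin{proof}
Let $y_{\theta,s}$ solve the initial value problem
\[
\nu y''=y^3-\lambda y-sg_*,\qquad y(0)=0,\quad y'(0)=\theta.
\]
Let $\mathcal D\subset\R^2$ be the open set of those $(\theta,s)$ for which it exists on $[0,\pi]$. The map $(\theta,s)\mapsto y_{\theta,s}\in C([0,\pi])$ is odd and analytic on $\mathcal D$. The solutions of \eqref{eq steady} correspond to the points of
\[
\Sigma=\{(\theta,s)\in\mathcal D:y_{\theta,s}(\pi)=0\}.
\]
By the maximum principle they are bounded in $C^2$ when $s$ is bounded, and their limits are again solutions. So $\Sigma\cap\{|s|\leq M\}$ is compact for every $M$.

The set $\Sigma$ has empty interior. Otherwise, by analyticity, it would contain a component of $\mathcal D$. The closure of this component would lie in $\Sigma\subset\mathcal D$, so the component would be open and closed in $\R^2$. This contradicts the compactness just proved.

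Let $F$ be analytic on $X$ and vanish on $\cA$. Put
\[
\Gamma=\{(\theta,s)\in\Sigma:F(y_{\theta,s})=F(-y_{\theta,s})=0\}.
\]
Then $\Gamma=-\Gamma$. Also, $\Gamma$ is the common zero set of three analytic functions on $\mathcal D$, namely $y(\pi)$ and $F(\pm(y-xy(\pi)/\pi))$ with $y=y_{\theta,s}$. In the region $|s|\geq K$, Theorem~\ref{thm attract} shows that $\Gamma$ is the graph of $s\mapsto z_s'(0)$, because $\pm z_s\in\cA$. This function is continuous, since its graph over a compact interval is compact.

Consider the compact set $\Gamma'=\Gamma\cap\{|s|\leq K+1\}$. By Lemma~\ref{lem branch}, an even number of arcs of $\Gamma'$ issue from each point with $|s|<K+1$. Exactly one arc issues from each of the two points with $|s|=K+1$, and these points are opposite.

Suppose that $(0,0)\notin\Gamma'$. Then $p\mapsto-p$ acts freely on $\Gamma'$, so the quotient map is a local homeomorphism. The quotient is thus a finite graph with exactly one vertex of odd degree. This is impossible, since the sum of the degrees is even. Hence $(0,0)\in\Gamma$, which means that $F(0)=0$.
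\end{proof}

\subsection{Step 4: Detection of the symmetry and proof of Theorem \ref{thm pair}}
Let $\cL$ be the closure in $X$ of the linear space of all
\[
v_h=\int_0^1h(s)\,e^{\lambda(1-s)}S(1-s)\sigma\,ds,\qquad h\in L^2(0,1).
\]
Concentrating $h$ near $s=1$ shows that $\sigma\in\cL$. Moreover, $e_n\in\cL$ whenever $\langle\sigma,e_n\rangle\neq0$. Indeed, if $\ell\in X^*$ annihilates $\cL$, then $\sum_ne^{-\nu n^2t}\langle\sigma,e_n\rangle\ell(e_n)=0$ for $0<t<1$. By analyticity this holds for all $t>0$, so every coefficient vanishes. The Hahn--Banach theorem gives the claim.

\begin{lemma}\label{lem odd}
For every $v\in\cL$ and every integer $k\geq0$, we have $\int(q_*v)^{2k+1}d\mathfrak m=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop zero}, $\cB$ contains $\Phi_1^{\varepsilon h}(0)=\varepsilon v_h+o(\varepsilon)$. Since $\log(1+q_*/\varepsilon)\in\cQ$, Lemma~\ref{lem mult} allows us to multiply by $1+q_*/\varepsilon$. Letting $\varepsilon\downarrow0$ gives $q_*v_h\in\cB$. Therefore $y:=q_*v\in\cB$ for every $v\in\cL$.

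Choose $q\in\cQ$ with $0\leq q\leq1$ and $q=1$ on $\{|\sigma|\geq\frac14\|\sigma\|_\infty\}$. Multiplication by $r^q$ preserves $\cB$ for every $r>0$. In particular, if an element of $\cB$ is supported in $\supp q_*$, then all its positive multiples lie in $\cB$.

Fix $t>0$. The function $y_\delta(t)=\delta^{1/2}\Psi^{0,0}_{\delta t}(\delta^{-1/2}y)$ solves \eqref{eq short} with $c_\delta=1$ and without the last term. So it converges to $y(1+2ty^2)^{-1/2}$. We have $\delta^{-1/2}y_\delta(t)\in\cB$, and multiplication by $\delta^{q/2}$ gives
\[
\delta^{(q-1)/2}y_\delta(t)\in\cB.
\]
On $\{q=1\}$ this function equals $y_\delta(t)$. The set $\{q<1\}$ is at positive distance from $\supp y$. There, the Gaussian bound on the heat kernel gives $|y_\delta(t)|\leq e^{\lambda\delta t}S(\delta t)|y|\leq Ce^{-c/\delta}$ for some $c>0$, which absorbs the factor $\delta^{(q-1)/2}\leq\delta^{-1/2}$. Letting $\delta\to0$, we obtain $y(1+2ty^2)^{-1/2}\in\cB$.

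All positive multiples of this function lie in $\cB$, so $\Theta$ vanishes on them. Differentiating at $0$ yields
\[
\int y\,(1+2ty^2)^{-1/2}\,d\mathfrak m=0\qquad\forall\,t>0.
\]
Expand the integrand in powers of $t$, for small $t$. The coefficients are nonzero multiples of the odd powers of $y$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm pair}]
Choose $n_1,\dots,n_k$ with $\langle\sigma,e_{n_i}\rangle\neq0$ and $\gcd(n_1,\dots,n_k)=1$. Define
\[
\Pi(x)=q_*(x)\big(\sigma(x),\sin n_1x,\dots,\sin n_kx\big)\in\R^{k+1}.
\]
By Lemma~\ref{lem odd}, $\int\sin(\xi\cdot\Pi)\,d\mathfrak m=0$ for all $\xi\in\R^{k+1}$. So the image of $\mathfrak m$ under $\Pi$ has a real Fourier transform, and it is therefore symmetric about the origin. Hence its support $\Pi([0,\pi])$ is symmetric too.

Pick $x\notin\pi\mathbb Q$ with $q_*(x)>0$, and then $x'$ with $\Pi(x')=-\Pi(x)$. The function $r\mapsto r(|r|-\frac12\|\sigma\|_\infty)_+$ is odd, and it is injective where it is nonzero. Comparing first coordinates gives $\sigma(x')=-\sigma(x)$. Thus $x'\in(0,\pi)$ and $q_*(x')=q_*(x)$. The other coordinates now give $\sin n_ix+\sin n_ix'=0$. For each $i$ this means that
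\[
n_i(x+x')\in2\pi\Z\qquad\text{or}\qquad n_i(x-x')\in\pi+2\pi\Z.
\]
Since $x\notin\pi\mathbb Q$, the numbers $x+x'$ and $x-x'$ are not both in $\pi\mathbb Q$. So the same alternative holds for every $i$.

We now use $\gcd(n_1,\dots,n_k)=1$. The first alternative gives $x+x'\in2\pi\Z$, which is impossible for $x,x'\in(0,\pi)$. The second gives $x-x'\in\pi\Z$, hence $x=x'$ and $0\in\pi+2\pi\Z$, which is also impossible. This contradiction proves the theorem.
\end{proof}

\section{Exponential mixing for the Allen--Cahn equation}\label{Sec 5}

\subsection{Two probabilistic lemmas}
The first lemma reduces mixing to the study of one observable. Put
\[
D(t)=\sup_{u_0,v_0\in H}\E\langle u(t,u_0)-u(t,v_0),e_1\rangle.
\]
By \eqref{eq diff}, $D(t)\leq R$ for $t\geq1$.

\begin{lemma}\label{lem criterion}
If $D(t)$ decays exponentially, then all the conclusions of the Main Theorem hold.
\end{lemma}

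\begin{proof}
Let $\Delta_t$ be the supremum inside the expectation in \eqref{eq sync}. By density it may be taken over $u_0,v_0\in X$. Any two such states lie between the constant functions $\pm k$ for large $k$. Order preservation and \eqref{eq diff} give
\[
\Delta_{t+1}\leq C\sup_k\,\langle u(t,k)-u(t,-k),e_1\rangle.
\]
By monotone convergence, $\E\Delta_{t+1}\leq CD(t)$. Since $\Delta_t\leq R$ for $t\geq1$, this proves \eqref{eq sync}.

Let $\mu_*$ be any invariant measure, and let $M_t=\sup_{u_0}\|u(t,u_0)\|$. The left side of \eqref{eq mix} is at most
\[
C\|f\|_\gamma\,\E\big(\Delta_te^{\gamma M_t^2}\big)\leq C\|f\|_\gamma(R\,\E\Delta_t)^{1/2}\big(\E e^{2\gamma M_t^2}\big)^{1/2}.
\]
For small $\gamma$, \eqref{eq moment} gives \eqref{eq mix}, after halving $\alpha$. Uniqueness of $\mu_*$ follows.
\end{proof}

\begin{lemma}\label{lem envelope}
Let $\sigma\neq0$ be a finite linear combination of the $\sigma_j$, and let $\cA$ be the corresponding set. Let $v\in\cA$ and $\eta>0$. For every large $T$ there is an $X$-valued random variable $U$, determined by the noise up to time $T$, such that
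\[
u(T,u_0)\leq U\quad\forall\,u_0\in H,\qquad\Pb(\|U-v\|_\infty<\eta)>0.
\]
The same holds with $u(T,u_0)\geq U$.
\end{lemma}

\begin{proof}
Let $U$ be the value at time $T$ of the solution started at time $1$ from $u(1,0)+Re_1$. By Lemma~\ref{lem diff} it dominates every $u(T,u_0)$. It is a continuous function of $Z\in C([0,T];X)$.

For large $T$, choose a control $h$ that vanishes on $[0,1]$ and that steers $Re_1$, on $[1,T]$, to a point at distance less than $\eta$ from $v$. Then $\|U-v\|_\infty<\eta$ whenever $Z$ is close enough to the path $t\mapsto\int_0^tS(t-s)h(s)\sigma\,ds$. This path lies in the Cameron--Martin space of $Z$, so each of its neighborhoods has positive probability \cite[Theorem 3.6.1]{Bogachev-98}. For the lower bound, start from $u(1,0)-Re_1$.
\end{proof}

\subsection{Proof of the Main Theorem}
Since $\kappa=1$, there are $n_1,\dots,n_k$ with greatest common divisor $1$ such that each $e_{n_i}$ is not orthogonal to some $\sigma_j$. A generic linear combination $\sigma$ of these finitely many profiles has $\langle\sigma,e_{n_i}\rangle\neq0$ for all $i$. Theorem~\ref{thm pair} gives distinct states $v_1\leq v_2$ in $\cA$.

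By \eqref{eq apriori} and Lemmas~\ref{lem diff} and \ref{lem pos}, there is $\eta>0$ such that
\begin{equation}\label{eq swap}
\|U_1-v_1\|_\infty<\eta,\quad\|U_2-v_2\|_\infty<\eta,\quad\sup_{t\leq1}\|\zeta(t)\|_\infty<1
\end{equation}
together imply $\Phi_1(U_1,\zeta)\leq\Phi_1(U_2,\zeta)$. Fix a large $T$. Let $U_1$ be the upper bound of Lemma~\ref{lem envelope} for $v_1$, and $U_2$ the lower bound for $v_2$. Build them from two independent copies of the noise, and let $\zeta$ be a third independent copy of $Z$. Then \eqref{eq swap} has probability $p>0$.

Let $f$ be a bounded increasing Borel function on $H$, and write $\osc f=\sup f-\inf f$. For all $u_0,v_0\in H$,
\[
P_{T+1}f(u_0)-P_{T+1}f(v_0)\leq\E\big[f(\Phi_1(U_1,\zeta))-f(\Phi_1(U_2,\zeta))\big]\leq(1-p)\osc f.
\]
The semigroup preserves this class of functions and does not increase oscillations. The function $f=P_1\langle\cdot,e_1\rangle$ belongs to the class. Hence
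\[
D(t+1)=\osc P_tf\leq R(1-p)^{\lfloor t/(T+1)\rfloor},
\]
and Lemma~\ref{lem criterion} completes the proof.\qed

\subsection{Symmetric noise: proof of Theorem \ref{thm sym}}
Deciding ergodicity by a Lyapunov exponent transverse to an invariant subspace is a familiar idea; see for instance \cite{CZH-21}. The truncated distance in Step 2 follows the weak Harris theorem of \cite{HMS-11}.

\smallskip
\noindent{\it Step 1: The measure $\mu_0$ and the exponent $\Lambda$.}
The elements of $V$ are the functions $\tilde v(\kappa x)$, where $\tilde v\in X$ is extended to be odd and $2\pi$-periodic. Under this change of variable, \eqref{eq AC} restricted to $V$ becomes the same equation with $\nu\kappa^2$ in place of $\nu$. The new noise satisfies \eqref{eq H}, and its divisor is $1$.

By the Main Theorem, $V$ carries a unique invariant measure $\mu_0$, which is therefore ergodic, and \eqref{eq sync} holds within $V$. Let $\bar u$ be driven by $W$, with an independent initial state of law $\mu_0$. From \eqref{eq sync}, \eqref{eq diff} and \eqref{eq moment} we get
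\begin{equation}\label{eq integrable}
\sup_{v\in V}\E\int_1^\infty\|u(t,v)^2-\bar u(t)^2\|_\infty\,dt<\infty.
\end{equation}
We shall often use that $V$ is orthogonal to $e_1$.

Let $m_{s,t}$ and $M_{s,t}$ be the infimum and the supremum of $J_{s,t}e_1/e_1$ on $(0,\pi)$. By \eqref{eq compare},
\begin{equation}\label{eq mM}
(\lambda-\nu)(t-s)-3\int_s^t\|\bar u\|_\infty^2\,dr\leq\log m_{s,t}\leq\log M_{s,t}\leq(\lambda-\nu)(t-s).
\end{equation}
By positivity, $m_{0,t}\geq m_{0,s}m_{s,t}$. For $t\geq1$, applying \eqref{eq compare} and \eqref{eq kernel} on $[t-1,t]$ gives
\[
M_{0,t}\leq C\exp\Big(3\int_{t-1}^t\|\bar u\|_\infty^2\,dr\Big)m_{0,t}.
\]
Also $m_{0,t}\leq\|J_{0,t}e_1\|\leq M_{0,t}$. By stationarity and superadditivity, $\Lambda$ exists and
\begin{equation}\label{eq Lambda}
\Lambda=\lim_{t\to\infty}\frac{\E\log M_{0,t}}t=\lim_{t\to\infty}\frac{\E\log m_{0,t}}t=\sup_{t>0}\frac{\E\log m_{0,t}}t.
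\end{equation}

\smallskip
\noindent{\it Step 2: Proof of (1).}
Assume $\Lambda<0$. For $v\in V$ and $r>0$, let $u=u(t,v)$ and $w=u(t,v+re_1)-u\geq0$. Put $\rho_t(v,r)=\sup_xw(t,x)/e_1(x)$. Then $\rho_t\leq e^{\lambda t}r$, and $\rho_t\leq R$ for $t\geq1$. The potential in the equation for $w$ is
\begin{equation}\label{eq pot}
\lambda-3u^2-3uw-w^2.
\end{equation}
By order preservation, $\rho_{t+s}(v,r)$ is at most $\rho_s(u(t,v),\rho_t(v,r))$, the latter being computed with the noise after time $t$. This allows us to iterate the estimates below.

Let $r\leq\delta$ and $T_1>1$. Bound \eqref{eq pot} by $\lambda$ on $[0,1]$, and compare it with $\lambda-3\bar u^2$ on $[1,T_1]$. This gives $\rho_{T_1}\leq re^Y$, where
\[
Y=\min\Big\{\lambda T_1,\ \lambda+\log M_{1,T_1}+3\int_1^{T_1}\big(\|u^2-\bar u^2\|_\infty+\delta e^{\lambda T_1}\|u\|_\infty\big)\,dt\Big\}.
\]
By \eqref{eq integrable} and \eqref{eq Lambda}, we can choose $T_1$ large and then $\delta$ small so that $\E Y\leq-1$ for all $v\in V$. By \eqref{eq moment} and \eqref{eq mM}, $\E Y^2$ is bounded uniformly in $v$. For $0<p\leq1$ we have $e^{pY}\leq1+pY+p^2e^{\lambda T_1}Y^2$. Hence there are $p,\theta\in(0,1)$ with $\E e^{pY}\leq\theta$.

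Set $d(r)=\min\{1,(r/\delta)^p\}$. Then $\E d(\rho_{T_1})\leq\theta d(r)$ for $r\leq\delta$, and so $\E d(\rho_{T_1})\leq d(r)$ for all $r$. Iterating,
\begin{equation}\label{eq small r}
\E d(\rho_{nT_1}(v,r))\leq\theta d(r)\qquad\text{for }r\leq\delta,\ n\geq1.
\end{equation}

To treat $r>\delta$, let $\sigma$ be a nonzero profile $\sigma_j$. The set $\cA$ is nonempty by Theorem~\ref{thm attract}, and $\cA\subset V$ because $\cR_T(0)\subset V$. Apply Lemma~\ref{lem envelope} to a point of $\cA$, at time $T-1$. On the event provided by that lemma,
\[
\langle w(T-1),e_1\rangle\leq\langle U,e_1\rangle\leq C\eta,
\]
and so $\rho_T\leq C\eta$ by \eqref{eq diff}. Take $\eta$ small and $T=nT_1$ large. Then $d(\rho_T)\leq1/2$ with a probability that is bounded below, uniformly in $v$ and $r$.

Together with \eqref{eq small r}, this gives $\theta'<1$ such that $\E d(\rho_T(v,r))\leq\theta'd(r)$ for all $v\in V$ and $r>0$. Since $\rho_t\leq Cd(\rho_t)$ for $t\geq1$, iteration yields $\E\rho_t(v,R)\leq Ce^{-\alpha t}$, uniformly in $v\in V$. Finally, $u(1,u_0)\leq u(1,0)+Re_1$ and $u(1,0)\in V$. Therefore
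\[
\E\langle u(t+1,u_0),e_1\rangle\leq Ce^{-\alpha t}\qquad\forall\,u_0\in H.
\]
The symmetry $(u,W)\mapsto(-u,-W)$ gives the matching lower bound. So Lemma~\ref{lem criterion} applies.

Now let $\lambda\leq\nu$. The lowest eigenvalue $\omega(v)$ of $-\nu\partial_x^2+3v^2-\lambda$ is nonnegative, and it is positive if $v\neq0$. The energy identity gives $\frac d{dt}\log\|J_{0,t}e_1\|\leq-\omega(\bar u(t))$. Since the noise is nonzero, $\mu_0\neq\delta_0$. Hence $\Lambda\leq-\int\omega\,d\mu_0<0$.

\smallskip
\noindent{\it Step 3: Proof of (2).}
Take $v=0$ and $r=1$ in the notation of Step 2, and put
\[
k(t)=\E\langle w(t),e_1\rangle=\E\langle u(t,e_1),e_1\rangle.
\]
Comparing \eqref{eq pot} with $\lambda-3\bar u^2$ gives
\[
\log\langle w(t),e_1\rangle\geq\log m_{0,t}-\int_0^t\big(3\|u^2-\bar u^2\|_\infty+3\|u\|_\infty\|w\|_\infty+\|w\|_\infty^2\big)\,ds.
\]
The function $w$ is bounded by a deterministic constant, and $\E\|w(s+1)\|_\infty\leq Ck(s)$ by \eqref{eq diff}. Take expectations, and use \eqref{eq moment}, \eqref{eq integrable} and the inequalities of Jensen and Cauchy--Schwarz. We obtain
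\begin{equation}\label{eq k}
\log k(t)\geq\E\log m_{0,t}-C-C\int_0^tk(s)^{1/2}\,ds.
\end{equation}
If $k(t)=O(e^{-\alpha t})$ with $\alpha>0$, then \eqref{eq Lambda} and \eqref{eq k} give $\Lambda\leq-\alpha$. This proves the first assertion.

Suppose that $\Lambda>0$. As $k$ is bounded, \eqref{eq k} gives $\liminf t^{-1}\int_0^tk^{1/2}>0$, and hence $\liminf t^{-1}\int_0^tk>0$. By tightness and \eqref{eq moment}, the time averages of the laws of $u(t,e_1)$ have a limit point. It is an invariant measure under which $\langle\cdot,e_1\rangle$ has positive mean. The same is then true for one of its ergodic components, say $\mu_+$. The image of $\mu_+$ under $u\mapsto-u$ is ergodic with negative mean, and $\mu_0$ is ergodic with mean zero.

\smallskip
\noindent{\it Step 4: Proof of (3).}
Let $\phi\in V$ be a steady state of the unforced equation, and let $\Lambda(\phi)$ be the largest eigenvalue of $\nu\partial_x^2+\lambda-3\phi^2$. We claim that $\Lambda(\phi)>0$. For $\phi=0$ it equals $\lambda-\nu$. Otherwise $\phi$ vanishes at $0$, $\pi/\kappa$ and $2\pi/\kappa$. Then $\phi'$ is a nontrivial solution of the linearized ODE with two zeros in $(0,\pi)$, and Sturm's comparison theorem gives the claim.

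Write $m_T(\phi)$ for $m_{0,T}$ computed along the constant path $\phi$. The principal eigenfunction is comparable to $e_1$, so $T^{-1}\log m_T(\phi)\to\Lambda(\phi)$. Since $|\phi|\leq\sqrt\lambda$, we also have $T^{-1}\log m_T(\phi)\geq-2\lambda-\nu$.

Let $\varepsilon_n\to0$, and let $\mu_0^n$ and $\Lambda_n$ correspond to the noise $\varepsilon_nW$. By tightness, a subsequence of $\mu_0^n$ converges to a measure $\mu$ on $V$. The stationary solutions then converge in law in $C([0,T];X)$ to the unforced solution with initial law $\mu$. So $\mu$ is invariant for the unforced gradient flow. By Poincar\'e recurrence it is carried by steady states.

By \eqref{eq compare}, $\log m_{0,T}$ is a continuous function of the path. By \eqref{eq moment} and \eqref{eq mM} it is uniformly integrable. Hence \eqref{eq Lambda} gives, along the subsequence,
\[
\liminf_n\Lambda_n\geq\int T^{-1}\log m_T(\phi)\,\mu(d\phi)\qquad\forall\,T>0.
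\]
Let $T\to\infty$. Fatou's lemma gives $\liminf_n\Lambda_n\geq\int\Lambda(\phi)\,d\mu>0$. As the sequence $\varepsilon_n$ was arbitrary, (3) follows.\qed

\subsection{Localized noise: proof of Corollary \ref{cor local}}
Bessel's inequality gives \eqref{eq H} for $\sigma_j=b_j\psi_j$. If $(a,b)=(0,\pi)$, then $\psi_j=e_j$ and there is nothing to prove. Otherwise $\omega_j=j\pi/(b-a)>1$, and two integrations by parts give
\[
\int_a^b\sin(\omega_j(x-a))\sin x\,dx=\frac{\omega_j}{\omega_j^2-1}\big(\sin a-(-1)^j\sin b\big).
\]
This vanishes only if $j$ is even and $a+b=\pi$. Outside the exceptional case, some $\sigma_j$ is therefore not orthogonal to $e_1$, and $\kappa=1$. In the exceptional case every $\sigma_j$ is odd about $\pi/2$. It is then orthogonal to $e_n$ for all odd $n$, and $\kappa$ is even.\qed

\appendix
\section{Auxiliary results}

\subsection{Averaging}

\begin{lemma}\label{lem avg}
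Let $T>0$ and $u_0,g_0,g\in X$. Let $\xi$ be smooth and $1$-periodic, put $m_k=\int_0^1\xi^k$, and assume that $\xi(0)=m_1=0$. Set $\xi_n(t)=\xi(nt/T)$, and let $u_n$ solve
\[
\partial_tu_n=\nu\partial_x^2u_n+G(u_n)+g_0+\xi_n'(t)g,\qquad u_n(0)=u_0.
\]
Then $u_n(T)\to\Psi_T^{g_0-m_3g^3,\,3m_2g^2}(u_0)$ in $X$.
\end{lemma}

\begin{proof}
Put $\zeta_n(t)=\int_0^t\xi_n'(t-s)S(s)g\,ds$. We first show that
\begin{equation}\label{eq zeta}
\zeta_n-\xi_ng\to0\qquad\text{in }C([0,T];X).
\end{equation}
Let $\Xi_n(t)=\int_0^t\xi_n=O(1/n)$. For $0<\tau\leq t$, two integrations by parts give
\[
\int_\tau^t\xi_n'(t-s)S(s)g\,ds=\xi_n(t-\tau)S(\tau)g+\Xi_n(t-\tau)S'(\tau)g+\int_\tau^t\Xi_n(t-s)S''(s)g\,ds.
\]
If $g$ is a sine polynomial, we may take $\tau=0$, and \eqref{eq zeta} follows. For general $g$, take $\tau=\min\{t,T/n\}$. The integral over $[0,\tau]$ has norm at most $\|g\|_\infty\int_0^1|\xi'|$. If $t>T/n$, the remaining part has norm at most $C\|g\|_\infty$, because $\|S^{(k)}(s)\|\leq Cs^{-k}$. So the linear maps $g\mapsto\zeta_n$ are uniformly bounded, and \eqref{eq zeta} follows by density.

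By \eqref{eq apriori}, the functions $v_n=u_n-\zeta_n$ are uniformly bounded. They satisfy
\[
v_n(t)=S(t)u_0+\int_0^tS(t-s)\big(G(v_n+\zeta_n)+g_0\big)\,ds.
\]
Let $v(t)=\Psi_t^{g_0-m_3g^3,\,3m_2g^2}(u_0)$. Then
\[
G(v+\xi_ng)-\big(G(v)-3m_2g^2v-m_3g^3\big)=\xi_n(\lambda-3v^2)g-3(\xi_n^2-m_2)g^2v-(\xi_n^3-m_3)g^3.
\]
Each term on the right is a mean-zero periodic function of $ns/T$, multiplied by a fixed element of $C([0,T];X)$. By the Riemann--Lebesgue lemma, its convolution with $S$ tends to zero uniformly on $[0,T]$. Now \eqref{eq zeta} and Gronwall's lemma give $v_n\to v$. Since $\xi_n(T)=0$, we also have $\zeta_n(T)\to0$.
\end{proof}

\subsection{Plane analytic curves}
We quote the following classical consequence of Puiseux's theorem. See \cite{GS-20} for plane curves, and \cite{Sullivan-71} for a version in all dimensions.

\begin{lemma}\label{lem branch}
Let $\Gamma$ be the common zero set of finitely many analytic functions on an open subset of $\R^2$. Suppose that $\Gamma$ has empty interior. Then every $p\in\Gamma$ has a neighborhood in $\Gamma$ that consists of $p$ and an even number, possibly zero, of arcs that issue from $p$ and are otherwise disjoint.
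\end{lemma}

\end{document}
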